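\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\newcommand{\kk}{\Bbbk}
\newcommand{\oo}{\otimes}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Orthogonal and symplectic determinantal varieties in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

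\begin{abstract}
We determine, in every characteristic, which orbit closures of $\GL(E)\times\SO(F)$ and $\GL(E)\times\Sp(F)$ in $E\oo F$ are normal, Cohen--Macaulay, $F$-pure, $F$-rational, or strongly $F$-regular. In the symplectic case, and in the orthogonal case in odd characteristic, one explicit Frobenius splitting is compatible with all orbit closures, and all their normalizations are strongly $F$-regular. The orthogonal case in characteristic two, left open by L\H{o}rincz, has a different answer, which depends on the parity of the isotropic rank. In all cases the normal orbit closures are Cohen--Macaulay.
\end{abstract}

\maketitle

\section{Introduction}

Kac's classification \cite{kac} of irreducible representations with finitely many orbits includes the actions of $\GL(E)\times\Sp(F)$ and $\GL(E)\times \SO(F)$ on $E\oo F$. Their orbit closures range from the generic determinantal varieties to the nullcones of the classical groups. We classify their singularities with no restriction on the characteristic.

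\medskip

Let $\kk$ be an algebraically closed field of characteristic $p\geq 0$, and let $E,F$ be vector spaces of dimensions $e,f\geq 1$. In the \emph{symplectic case}, $F$ carries a non-degenerate alternating form $\beta$, and $G=\GL(E)\times\Sp(F)$. In the \emph{orthogonal case}, $f\geq 3$ and $F$ carries a quadratic form $q$ defining a smooth quadric, with polar form $\beta(v,w)=q(v+w)-q(v)-q(w)$. Then $G=\GL(E)\times\SO(F)$, where $\SO(F)$ is the reduced identity component of the orthogonal group. The rank of a quadratic form is the least number of variables in which it can be written.

We write the points of $X=E\oo F\cong F^e$ as tuples $(v_1,\dots,v_e)$, and denote the span of the tuple by $W$. A point has \emph{type} $(r,s)$ if $\dim W=r$ and the form ($\beta$, respectively $q$) has rank $s$ on $W$. The types that occur are given by
\begin{equation}\label{eq:types}
0\leq s\leq r\leq e,\qquad 2r-s\leq f,\qquad s \text{ even in the symplectic case}.
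\end{equation}
By Witt's theorem (see \cite[Theorem 8.3]{ekm} for $p=2$), the type determines the orbit, with two exceptions in the orthogonal case. There are two orbits of type $(f/2,0)$. Also, if $p=2$ and $f$ is odd, then $\beta$ has a one-dimensional radical $\rho$, and one must record whether $\rho\subset W$. This inclusion forces $s$ to be odd.

\medskip

Following work of Lovett in characteristic zero \cite{lov05,lov07}, L\H{o}rincz \cite[Theorems 1.4 and 1.5]{lor} proved that the symplectic orbit closures are normal, with rational singularities if $p=0$. For $p\neq 2$, he showed that the non-normal orthogonal orbit closures are those with
\begin{equation}\label{eq:bad}
0<s=2r-f<r,
\end{equation}
and that these are Cohen--Macaulay exactly when $r=e$. In both settings he found the defining equations. He obtained strong $F$-regularity for $s=0$, for $s=r$, and for $r=e$ when $f$ is roughly at least $2e$; for the nullcones see also \cite{hjps,ptw}. His method relies on good filtrations, and he leaves the orthogonal case in characteristic two open \cite[Remark 5.10]{lor}.

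More is known in the symplectic case for $p\neq 2$. Kinser, Lanini and Rajchgot \cite{klr} relate these singularities to those of orbit closures in flag varieties, and deduce the Cohen--Macaulay property. Their comparison also gives access to the results of Larson \cite{larson} on $F$-rationality and of He and Thomsen \cite{ht} on $F$-regularity. Our main contribution is therefore in the orthogonal case, but it requires the symplectic case for $p=2$.

\begin{theorem}\label{thm:odd}
Let $p>0$, and assume that $p$ is odd in the orthogonal case.
\begin{enumerate}
\item There is a Frobenius splitting of $X$ compatible with all orbit closures.
\item The normalization of every orbit closure is strongly $F$-regular. Thus all orbit closures are strongly $F$-regular, except the orthogonal ones satisfying \eqref{eq:bad}.
\item If $Y$ is one of these exceptions, then $\depth \kk[Y]=\dim Y-(e-r)$.
\end{enumerate}
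\end{theorem}

Here depth is taken at the origin. In the remaining case both (1) and (2) fail, and so does the normality criterion \eqref{eq:bad}.

\begin{theorem}\label{thm:two}
Let $p=2$, and let $Y$ be the closure of a $\GL(E)\times\SO(F)$-orbit of type $(r,s)$.
\begin{enumerate}
\item If $s$ is odd, or $s=0$, or $s=r$, then $Y$ is strongly $F$-regular.
\item If $s$ is even and $0<s=r-1$, then $Y$ is $F$-pure but not $F$-rational. It is normal if and only if $f\geq r+2$. It is Cohen--Macaulay if and only if $f\geq r+2$ or $r=e$.
\item If $s$ is even and $0<s\leq r-2$, then $Y$ is not normal, not Cohen--Macaulay, and not $F$-pure.
\end{enumerate}
\end{theorem}

Together with reduction modulo $p$ (Remark \ref{rem:zero}), the two theorems give the following.

\begin{corollary}
In every characteristic, all normal orbit closures are Cohen--Macaulay. If $p>0$, they are $F$-pure, and they are strongly $F$-regular unless they fall under Theorem \ref{thm:two}(2).
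\end{corollary}

For $p=2$ we also find the defining equations when $s$ is odd or $s=r-1$ (Propositions \ref{prop:oddrank} and \ref{prop:divisor}). We do not determine them when $s$ is even and $s\leq r-2$.

\smallskip

\textbf{Proof outline:}
Our splittings are products of determinants and Pfaffians formed from consecutive vectors $v_i$. They are modeled on Knutson's splitting of the space of matrices \cite{knu}; for a simultaneous splitting of nilpotent orbit closures, see \cite{mvdk}. We check compatibility on a transversal slice, by a weighted form of the multiplicity criterion of \cite{lmp}. Strong $F$-regularity then comes from a spare factor of the splitting polynomial, a device also used in \cite{ptw}. In characteristic two, odd ranks reduce to the symplectic case. Even ranks are modeled on the variety of products of two linear forms, which is a Chow variety of zero-cycles. The failure of normality for such Chow varieties goes back to Nagata \cite{nagata}; see also \cite{neeman,briand}.

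\section{Preliminaries}

From now on $p>0$ unless stated otherwise, and closed subsets carry their reduced structure. We put $\epsilon=-1$ in the symplectic case and $\epsilon=1$ in the orthogonal case. Given a type $(r,s)$, we write
\[k=r-s,\qquad d=f-r,\]
so that $0\leq k\leq d$. A subspace is \emph{isotropic} if the form ($\beta$, respectively $q$) vanishes on it. Let $X_{r,s}\subset X$ be the closed set where $\dim W\leq r$ and the form has rank at most $s$ on $W$. In this section we also allow $f\leq 2$. We include a proof of the first lemma because we need it for $p=2$.

\begin{lemma}\label{lem:irr}
Let $(r,s)$ satisfy \eqref{eq:types}. Then $X_{r,s}$ is irreducible, except in the orthogonal case with $s=0$ and $2r=f>0$, where it has two components meeting in $X_{r-1,0}$. Moreover,
\begin{equation}\label{eq:codim}
\codim_X X_{r,s}=(e-r)d+k(k+\epsilon)/2.
\end{equation}
\end{lemma}

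\begin{proof}
Consider the triples $(K,W',\phi)$, where $K$ is isotropic of dimension $k$, $K\subset W'\subset K^\perp$, $\dim W'=r$, and $\phi\in (W')^e$. They form a smooth variety of dimension
\[k(f-k)-k(k+\epsilon)/2+s(d-k)+re.\]
It is irreducible, except in the orthogonal case with $2k=f>0$, where there are two families of subspaces $K$. It maps to $X_{r,s}$, bijectively over the points of type $(r,s)$.

To see that the map is onto, take $\phi\in X_{r,s}$ of type $(r',s')$. Its span $W$ contains an isotropic subspace $K_0\subset W^\perp$ of dimension $k'=r'-s'$. If $k'\geq k$, choose $K\subset K_0$. Otherwise
\[\dim W^\perp/K_0\geq f-s'-2k'\geq 2(k-k'),\]
so we can choose an isotropic $K$ of dimension $k$ with $K_0\subset K\subset W^\perp$. In both cases $W+K\subset K^\perp$ has dimension at most $r$, so it extends to a suitable $W'$. Finally, an isotropic subspace of dimension less than $f/2$ lies in members of both families.
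\end{proof}

Thus the closure of an orbit of type $(r,s)$ is a component of $X_{r,s}$, except possibly for the orbits with $\rho\subset W$.

Normality, the Cohen--Macaulay property, $F$-purity and strong $F$-regularity ascend and descend along smooth surjections, and normalization commutes with smooth base change. We use these facts together with the following reductions.

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}
\item Let the form be alternating of any rank, or quadratic with non-degenerate polar form. Let $m\leq s$, and suppose that the open set $U\subset F^m$ where $\det(\beta(v_i,v_j))_{i,j\leq m}\neq 0$ is non-empty. Over $U$, the set $X_{r,s}$ is an \'etale-locally trivial fibration with fiber $\mathbb A^{m(e-m)}\times X'_{r-m,s-m}$. Here $X'=(F')^{e-m}$, and $F'$ is the orthogonal complement of a tuple in $U$.
\item Let $Y\subset F^e$ be the closure of an orbit of type $(r,s)$, and let $r\leq e'\leq e$. Forgetting $e-e'$ of the vectors retracts $Y$ onto the corresponding orbit closure $Y'\subset F^{e'}$. If $e'=r$, then over the linearly independent tuples this map is a trivial bundle with fiber $\mathbb A^{r(e-r)}$.
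\end{enumerate}
\end{lemma}

\begin{proof}
For (1), decompose $v_{m+1},\dots,v_e$ along the span of $v_1,\dots,v_m$ and its orthogonal complement. Both ranks are additive, and the bundle of complements with its form is \'etale-locally constant. For (2), note that $Y$ is the closure of the union of the spaces $W^e$, as $W$ runs over an orbit of subspaces. If $v_1,\dots,v_r$ are independent, the other vectors are arbitrary linear combinations of them.
\end{proof}

The next lemma extends \cite[Propositions 4.7 and 5.4]{lor}. The proof follows the description of determinantal varieties as open subsets of Schubert varieties \cite{ls}.

\begin{lemma}\label{lem:schubert}
Let $N\subset F$ be isotropic, possibly zero. For every $p>0$, the irreducible components of $X_{r,0}\cap (N^\perp)^e$ are strongly $F$-regular.
\end{lemma}

\begin{proof}
We may assume $r\geq1$. Form the orthogonal sum of $F$ and the hyperbolic space $E^*\oplus E$. Its isotropic subspaces $L$ of dimension $e$ form a flag variety. The conditions
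\[L\subset (E^*\oplus N)^\perp,\qquad \dim (L\cap E^*)\geq e-r\]
define a closed set that is stable under a Borel subgroup fixing $E^*$ and $E^*\oplus N$. It is therefore a union of Schubert varieties. Its open subset where $L\cap(F\oplus E)=0$ consists of the graphs of the maps $E^*\to F$ in $X_{r,0}\cap(N^\perp)^e$. Schubert varieties are strongly $F$-regular by \cite{lrt}.
\end{proof}

We recall some facts about Frobenius splittings, see \cite[Chapter 1]{bk}. An additive map $\theta\colon R\to R$ is \emph{$p^{-1}$-linear} if $\theta(a^pb)=a\theta(b)$. It is a \emph{splitting} if also $\theta(1)=1$. A finitely generated $\kk$-algebra is $F$-pure exactly when it has a splitting. An ideal $I$ is \emph{compatible} if $\theta(I)\subset I$. Ideals compatible with a splitting are radical, and their sums are compatible.

On $\kk[x_1,\dots,x_n]$, let $\Tr$ be the $p^{-1}$-linear map sending $(x_1\cdots x_n)^{p-1}$ to $1$, and the other monomials with all exponents less than $p$ to $0$. Put $\theta_g(a)=\Tr(ga)$. By \cite{fedder}, $I$ is compatible with $\theta_g$ if and only if $gI\subset I^{[p]}$. For $g$ homogeneous of degree $n(p-1)$, we call the coefficient of $(x_1\cdots x_n)^{p-1}$ its \emph{central coefficient}. If it is non-zero, a scalar multiple of $\theta_g$ is a splitting. Over any field of characteristic $p$, a linear substitution $A$ multiplies the central coefficient by $(\det A)^{p-1}$.

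We use the following criterion \cite[Theorem 3.3]{hh1}:
\begin{equation}\label{eq:hh}
\text{if $\theta(c)=1$ for a $p^{-1}$-linear $\theta$, and $R_c$ is strongly $F$-regular, then so is $R$.}
\end{equation}
Note that $\theta(c)=1$ forces $R$ to be reduced and $c$ to be a non-zerodivisor, since $a=\theta(ca^p)$.

\begin{lemma}\label{lem:spare}
Let $\theta_g$ be a splitting compatible with a prime ideal $I$, with quotient ring $R$. Let $c\notin I$ divide $g$. Then $\theta_{g/c}$ induces $p^{-1}$-linear maps on $R$ and on its normalization $\wt R$. These maps send $c$ to $1$ and are compatible with the conductor $\mf c$.
\end{lemma}

\begin{proof}
Put $\theta=\theta_{g/c}$. For $a\in I$ we have $c\,\theta(a)=\theta_g(c^{p-1}a)\in I$, so $\theta(a)\in I$. Extend the induced map to the fraction field of $R$, and let $a\in\mf c$ and $b\in \wt R$. Since $b\,\theta(a)=\theta(b^pa)\in R$, we get $\theta(\mf c)\subset\mf c$. Hence $a\,\theta(b)=\theta(a^pb)\in\mf c$. Thus $\theta(b)\mf c\subset\mf c$, and $\theta(b)$ is integral over $R$.
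\end{proof}

\section{Slices and compatible splittings}

In this section $p$ is odd in the orthogonal case, and $Y$ is the closure of an orbit of type $(r,s)$. We fix a volume form $\det$ on $F$, and write $a_+=\max(a,0)$. The following result reduces compatibility to a count.

\begin{proposition}\label{prop:slice}
There exist a discrete valuation ring $V\supset\kk$ with valuation $\nu$ and uniformizer $\tau$, a point $v=(v_1,\dots,v_e)\in X(V)$, and a $V$-lattice $\mc L\subset F\oo V[\tau^{-1}]$, with the following properties.
\begin{enumerate}
\item The forms $\beta$ and $\det$ take values in $V$ on $\mc L$. Every $\omega\in\bigwedge^nF^*$ takes values in $\tau^{-k}V$ on $\bigwedge^n\mc L$.
\item The wedge product of any $j$ of the $v_i$ with any $l$ vectors of $F$ lies in
\[\tau^{(j-s)_+-\min(l,k)}\textstyle\bigwedge^{j+l}\mc L.\]
\item Put $w=(e-r)(d+k)+k(k+\epsilon)$. If $g\in\kk[X]$ satisfies $\nu(g(v))\geq(p-1)w$, then $\theta_g$ is compatible with $Y$.
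\end{enumerate}
\end{proposition}

\begin{proof}
Let $I$ be the ideal of $Y$, let $L$ be an algebraic closure of $\kk(Y)$, and let $\phi\in X(L)$ be the generic point of $Y$. Since $\phi$ has type $(r,s)$, there is an orthogonal decomposition
\[F\oo L=(K\oplus K')\perp M\perp M',\qquad \dim M=s,\quad\dim M'=d-k,\]
in which $\phi$ spans $K\oplus M$, and $K,K'$ are isotropic with dual bases $\kappa_i,\kappa_i'$. Choose a basis $m_1,\dots,m_s$ of $M$, and $\gamma\in\GL_e(L)$ with $\phi=\gamma\cdot(m_1,\dots,m_s,\kappa_1,\dots,\kappa_k,0,\dots,0)$. Let $S$ be the affine space over $L$ of all tuples
\[\gamma\cdot\Big(m_1,\dots,m_s,\ \big(\kappa_i+\textstyle\sum_j A_{ij}\kappa'_j\big)_{i\leq k},\ (y_i+z_i)_{i\leq e-r}\Big),\qquad y_i\in M',\ z_i\in K'.\]
Here $A$ is upper triangular, and strictly so in the symplectic case. By \eqref{eq:codim}, $\dim S=\codim_XY$.

The $(r+1)$-minors of the tuple in parentheses include, up to non-zero scalars, all coordinates of the $y_i$ and $z_i$. The $(s+1)$-minors, respectively the $(s+2)$-Pfaffians, of its Gram matrix likewise include all $A_{ij}$. So $I$ generates the maximal ideal $\mf n\subset L[S]$ of $\phi$. The map of regular local rings $\kk[X]_I\to L[S]_{\mf n}$ thus takes a regular system of parameters to a regular system of parameters, and it is faithfully flat. Since $I^{[p]}$ is $I$-primary, we conclude that $gI\subset I^{[p]}$ whenever $g|_S\cdot\mf n\subset\mf n^{[p]}$.

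Give weight $1$ to the coordinates of the $y_i$, and weight $2$ to the $A_{ij}$ and to the coordinates of the $z_i$. These weights add up to $w$. Adjoin a variable $\tau$ of weight $1$, and let $\nu$ be the valuation of $L(S)(\tau)$ that assigns to a polynomial the least weight of its monomials. Let $V$ be its valuation ring, and let $v$ be the tautological point of $S$. A monomial of $L[S]$ of weight greater than $(p-1)w$ lies in $\mf n^{[p]}$. This proves (3).

Let $\mc L$ be the $V$-span of $\tau^{-1}K$, $M$, $M'$ and $\tau K'$. Then (1) is clear. Each $v_i$ lies in $M+\tau\mc L$, and $\dim M=s$. Each vector of $F$ lies in $K'+\mc L$, where $K'\subset\tau^{-1}\mc L$ and $\dim K'=k$. Expanding the wedge product gives (2).
\end{proof}

For the count we need three elementary identities, valid for $0\leq k\leq d$:
\begin{gather}
\sum_{i=1}^d\big(d+k-i-\min(i,k)\big)=\binom d2+\binom k2,\label{eq:sum1}\\
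\sum_{i=1}^d\big(d+k-i-\min(i-1,k)\big)=\binom d2+\binom{k+1}2,\label{eq:sum2}\\
\binom{d+k}2+(e-f+1)(d+k)+\binom d2=(e-r)(d+k)+\binom{k+1}2.\label{eq:sum3}
\end{gather}

\begin{proposition}\label{prop:freg}
Let $s>0$, and let $c$ be the Pfaffian (symplectic case) or the determinant (orthogonal case) of the Gram matrix of $v_1,\dots,v_s$. Suppose that $\theta_g$ is a splitting compatible with $Y$, and that $c$ divides $g$. Then the normalization of $Y$ is strongly $F$-regular. Moreover, $Y$ fails to be normal exactly when it is orthogonal and satisfies \eqref{eq:bad}.
\end{proposition}

\begin{proof}
We have $Y=X_{r,s}$, and $c$ is non-zero in $R=\kk[Y]$. By Lemma \ref{lem:local}(1), $\Spec R_c$ is \'etale-locally the product of a smooth variety with $X'_{k,0}$, where $\dim F'=f-s$. The components of $X'_{k,0}$ are strongly $F$-regular by Lemma \ref{lem:schubert}. Hence $\wt R_c$ is strongly $F$-regular, and so is $\wt R$ by Lemma \ref{lem:spare} and \eqref{eq:hh}. If $X'_{k,0}$ is irreducible, the same argument applies to $R$. By Lemma \ref{lem:irr}, the only other possibility is the orthogonal case with $2k=f-s>0$, which is \eqref{eq:bad}. There the two components meet, so $Y$ is not normal.
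\end{proof}

\section{Symplectic case}

Let $f=2n$, and choose a basis $a_1,\dots,a_f$ of $F$ made of mutually orthogonal hyperbolic pairs $a_{2j-1},a_{2j}$. We extend the sequence of variable vectors $v_1,\dots,v_e$ by the constants $v_{e+i}=a_i$. Write $\Pf(\cdots)$ for the Pfaffian of the Gram matrix, which is an alternating multilinear function of the vectors. Choose $\omega\in\bigwedge^nF^*$ with $\omega(a_1\wedge a_3\wedge\dots\wedge a_{f-1})=1$, and put
\begin{align*}
u_j&=\sum_{i=1}^{2j-1}(-1)^{i-1}\Pf(v_1,\dots,\widehat{v_i},\dots,v_{2j-1})\,v_i\qquad(1\leq j\leq n),\\
\sigma(v_1,\dots,v_{f-1})&=\omega(u_1\wedge\dots\wedge u_n)\prod_{j=1}^{n-1}\Pf(v_1,\dots,v_{2j}).
\end{align*}
The vector $u_j$ is the contraction of $v_1\wedge\dots\wedge v_{2j-1}$ with a Pfaffian. So $\sigma$ is a multilinear function of the $f-1$ wedge products $v_1\wedge\dots\wedge v_j$, for $1\leq j<f$. Also $\sigma(a_1,\dots,a_{f-1})=1$. For $e\geq0$, define
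\[g_e=\Big(\sigma(v_1,\dots,v_{f-1})\prod_{i=1}^e\det(v_i,\dots,v_{i+f-1})\Big)^{p-1}.\]
It is homogeneous of degree $f(p-1)$ in each of $v_1,\dots,v_e$.

\begin{lemma}\label{lem:shift1}
As a polynomial in $v_1$, the element $g_e$ has central coefficient $g_{e-1}(v_2,\dots,v_e)$.
\end{lemma}

\begin{proof}
Work over the field of rational functions in $v_2,\dots,v_e$. Choose $u$ with $\det(u,v_2,\dots,v_f)=1$, and write $v_1=z_1v_2+\dots+z_{f-1}v_f+z_fu$. This substitution has determinant $\pm1$, so it preserves the central coefficient. We have $\det(v_1,\dots,v_f)=z_f$. For $j<f$, the product $v_1\wedge\dots\wedge v_j$ involves only $z_j,\dots,z_f$, and the coefficient of $z_j$ is $\pm v_2\wedge\dots\wedge v_{j+1}$. Therefore
\[\sigma(v_1,\dots,v_{f-1})\det(v_1,\dots,v_f)=\pm\sigma(v_2,\dots,v_f)\,z_1\cdots z_f+\text{lexicographically smaller terms}.\]
Now raise this to the power $p-1$. The other factors of $g_e$ do not involve $v_1$.
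\end{proof}

\begin{theorem}\label{thm:symp}
The map $\theta_{g_e}$ is a splitting of $X$. It is compatible with all orbit closures, and with $F_1^{\,e}$ for the hyperplane $F_1=\langle a_1,\dots,a_{f-1}\rangle$. All orbit closures are strongly $F$-regular.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:shift1}, $\theta_{g_e}$ restricts to $\theta_{g_{e-1}}$ on the polynomials in $v_2,\dots,v_e$. Since $g_0=1$, it is a splitting. The ideal $J$ of $F_1^{\,e}$ is generated by $e$ linear forms, and it contains each of the $e$ determinants in $g_e$. So $g_eJ\subset J^{e(p-1)+1}\subset J^{[p]}$.

Let $Y$ be the closure of an orbit of type $(r,s)$. By the restriction property and Lemma \ref{lem:local}(2), it is enough to prove compatibility for $e\geq f$. The origin is compatible because $g_e$ has degree $ef(p-1)$, and $r=f$ gives $Y=X$. So assume $0<r<f$. At the point $v$ of Proposition \ref{prop:slice}, we have the following bounds.
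\begin{itemize}
\item $\nu(\sigma)\geq\sum_{j<f}(j-s)_+-k=\binom{d+k}2-k$.
\item Each of the $e-f+1$ determinants without constant vectors has value at least $d+k$.
\item For $1\leq i\leq d$, the determinant with $f-i$ variable vectors and $i$ constant vectors has value at least $d+k-i-\min(i,k)$.
\end{itemize}
The other determinants have non-negative value. By \eqref{eq:sum1} and \eqref{eq:sum3}, the total is at least
\[(e-r)(d+k)+\binom{k+1}2+\binom k2-k=w.\]
Hence $Y$ is compatible.

For the last claim let $e$ be arbitrary. If $0<s<f$, then $\Pf(v_1,\dots,v_s)$ divides $g_e$, and Proposition \ref{prop:freg} applies. The case $s=0$ is Lemma \ref{lem:schubert}, and $s=f$ gives $Y=X$.
\end{proof}

\section{Orthogonal case: odd characteristic}

Let $p=2h+1$, and let $a_1,\dots,a_f$ be an orthonormal basis for $\beta$. Again put $v_{e+i}=a_i$. Let $D_{i,j}$ be the Gram determinant of $v_i,v_{i+1},\dots,v_j$, with $D_{i,i-1}=1$. For $e\geq 0$ and $m=\min(e,f-1)$, define
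\[g_e=\Big(D_{1,m}\ \prod_{j=1}^{f-2}D_{1,j}\ \prod_{i=1}^{e-m}D_{i,i+f-1}\prod_{i=e-m+1}^{e}D_{i,i+f-2}\Big)^h.\]
Each of $v_1,\dots,v_e$ occurs in exactly $f$ of the factors, so $g_e$ has degree $f(p-1)$ in it.

\begin{lemma}\label{lem:shift2}
As a polynomial in $v_1$, the element $g_e$ has central coefficient $\pm g_{e-1}(v_2,\dots,v_e)$.
\end{lemma}

\begin{proof}
Work over an algebraic closure of the field of rational functions in $v_2,\dots,v_e$. The $D_{2,j}$ with $j\leq f$ are non-zero, as one sees by specializing to distinct basis vectors. So there is an orthonormal basis whose first $j-1$ members span $\langle v_2,\dots,v_j\rangle$, for every $j\leq f$. Let $z_1,\dots,z_f$ be the coordinates of $v_1$ in this basis. The substitution has determinant $\pm1$, and
\[D_{1,j}=D_{2,j}\,Q_j,\qquad\text{where } Q_j=z_j^2+\dots+z_f^2.\]
It follows that $g_e=g_{e-1}(v_2,\dots,v_e)\cdot P^h$, with $P=Q_1\cdots Q_f$ if $e\geq f$, and $P=Q_e\cdot Q_1\cdots Q_{f-1}$ if $e<f$.

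We extract from $P^h$ the coefficients of $z_1^{2h},z_2^{2h},\dots$ in turn. At step $j$, the variable $z_j$ occurs only in a power of $Q_j$. The coefficient of $z_j^{2h}$ in $Q_j^h$ is $1$, and in $Q_j^{2h}$ it is $\binom{2h}hQ_{j+1}^h$. So the central coefficient of $P^h$ is $1$ if $e\geq f$, and $\binom{2h}{h}^{f-e}$ if $e<f$. Finally, $\binom{2h}h=(-1)^h$ in $\kk$.
\end{proof}

\begin{theorem}\label{thm:orth}
Up to sign, $\theta_{g_e}$ is a splitting of $X$ compatible with all orbit closures. Their normalizations are strongly $F$-regular.
\end{theorem}

\begin{proof}
As in Theorem \ref{thm:symp}, Lemma \ref{lem:shift2} gives the splitting, and reduces compatibility to the case $e\geq f$ and $0<r<f$. A Gram determinant is a quadratic form in the wedge product of its vectors, and this form takes values in $V$ on $\bigwedge^j\mc L$. So Proposition \ref{prop:slice} gives the following lower bounds for $\nu/2$:
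\begin{itemize}
\item $\binom{d+k}2$ for the product $D_{1,1}\cdots D_{1,f-1}$;
\item $d+k$ for each of the $e-f+1$ factors $D_{i,i+f-1}$;
\item $d+k-i-\min(i-1,k)$ for the factor of the last product that has $f-i$ variable vectors and $i-1$ constant vectors, where $1\leq i\leq d$.
\end{itemize}
By \eqref{eq:sum2} and \eqref{eq:sum3}, these add up to $(e-r)(d+k)+k(k+1)=w$. Hence $\nu(g_e)\geq 2hw=(p-1)w$, which proves compatibility.

If $0<s<f$ and $s\leq e$, then $D_{1,s}$ divides $g_e$. The last claim follows from Proposition \ref{prop:freg} and Lemma \ref{lem:schubert}.
\end{proof}

The next result completes the proof of Theorem \ref{thm:odd}.

\begin{proposition}\label{prop:depth}
If $(r,s)$ satisfies \eqref{eq:bad}, then $R=\kk[X_{r,s}]$ has depth $\dim R-(e-r)$.
\end{proposition}

\begin{proof}
Put $c=D_{1,s}$, $A=R/\mf c$ and $B=\wt R/\mf c$. By Lemma \ref{lem:spare}, both $A$ and $B$ have a $p^{-1}$-linear map sending $c$ to $1$. So they are reduced, and $c$ is a non-zerodivisor on each.

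The complement of the open orbit is the irreducible variety $X_{r-1,s}$. By Lemmas \ref{lem:irr} and \ref{lem:local}(1), $\Spec R_c$ has \'etale-locally two normal branches, which meet along $X_{r-1,s}$. Hence $A=\kk[X_{r-1,s}]$, and $B_c$ is finite \'etale of degree two over $A_c$. The type $(r-1,s)$ does not satisfy \eqref{eq:bad}, so $A$ is strongly $F$-regular. By \eqref{eq:hh}, so is $B$.

In particular, $B$ is a maximal Cohen--Macaulay $A$-module. Half the trace splits the inclusion $A\subset B$, so $\wt R/R=B/A$ is a non-zero maximal Cohen--Macaulay $A$-module too. Since $\wt R$ is Cohen--Macaulay, the sequence
\[0\to R\to\wt R\to B/A\to0\]
gives $\depth R=\dim A+1$. By \eqref{eq:codim}, $\dim R-\dim A=e-r+1$.
\end{proof}

\begin{remark}\label{rem:zero}
In characteristic zero, choose a split form defined over $\mathbb Z$. For $p\gg0$, an orbit closure and its normalization reduce to the corresponding varieties in characteristic $p$, and the depth is unchanged by generic freeness. So Proposition \ref{prop:depth} holds for $p=0$. Also, all normalizations have strongly $F$-regular type, and hence rational singularities \cite{smith}.
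\end{remark}

\section{Orthogonal case: characteristic two}

In this section $p=2$, so $\beta$ is alternating. On any subspace, the rank of $q$ equals the rank of $\beta$ or exceeds it by one. Hence for odd $s$,
\begin{equation}\label{eq:oddrank}
X_{r,s}=\{\dim W\leq r,\ \operatorname{rank}\beta|_W\leq s-1\}.
\end{equation}

\begin{proposition}\label{prop:oddrank}
If $s$ is odd, the closure of every orbit of type $(r,s)$ is strongly $F$-regular. It is either $X_{r,s}$, or the preimage of a symplectic orbit closure in $(F/\rho)^e$. The ideal of $X_{r,s}$ is generated by the $(r+1)$-minors of $(v_1,\dots,v_e)$ and the $(s+1)$-Pfaffians of $(\beta(v_i,v_j))$.
\end{proposition}

\begin{proof}
If $f$ is even, then \eqref{eq:oddrank} is a symplectic orbit closure. We apply Theorem \ref{thm:symp}, together with the fact that minors and Pfaffians generate the ideals of symplectic orbit closures in all characteristics \cite[Theorem 1.4]{lor}.

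Let $f$ be odd. An orbit with $\rho\subset W$ is dense in the preimage of the symplectic orbit closure of type $(r-1,s-1)$ in $(F/\rho)^e$. This preimage is the product of that orbit closure with $\mathbb A^e$, so Theorem \ref{thm:symp} applies again.

It remains to treat $X_{r,s}$ for odd $f$. Identify $(F,\beta)$ with the hyperplane $F_1$ of a symplectic space of dimension $f+1$. Then $X_{r,s}$ is the intersection of $F_1^{\,e}$ with the symplectic orbit closure of type $(r,s-1)$. By Theorem \ref{thm:symp}, the scheme-theoretic intersection is compatibly split, hence reduced. This gives the equations.

The factor $c=\Pf(v_1,\dots,v_{s-1})$ of the splitting polynomial is non-zero on the irreducible variety $X_{r,s}$. Apply Lemma \ref{lem:local}(1) to $\beta$. The locus $c\neq0$ is \'etale-locally the product of a smooth variety with the set $Z$ of tuples in $F'$ that span a $\beta$-isotropic space of dimension at most $k+1$. Here $F'$ has a one-dimensional radical. By \eqref{eq:oddrank}, $Z$ is the locus $X'_{k+1,1}$ of the quadratic space $F'$, so it is irreducible by Lemma \ref{lem:irr}. Since $(F',\beta)$ has the form $N^\perp$ for a line $N$ in a symplectic space, $Z$ is strongly $F$-regular by Lemma \ref{lem:schubert}. We conclude by Lemma \ref{lem:spare} and \eqref{eq:hh}.
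\end{proof}

We turn to even $s$, beginning with $s=r-1$. Then $r$ is odd and $r<f$. Choose coordinates in which
\[q=x_1x_{r+1}+x_2x_3+\dots+x_{r-1}x_r+q'(x_{r+2},\dots,x_f),\]
with $q'$ defined over $\mathbb Z$, and let $b$ be the integral matrix of the polar form. For $r$-element sets $I\subset\{1,\dots,e\}$ and $S\subset\{1,\dots,f\}$, write $[I|S]$ for the corresponding minor of the matrix with rows $v_1,\dots,v_e$. Order the sets $S$ in any way, and put
\[\delta_{I,J}=\sum_S\tfrac12\det(b_{S,S})\,[I|S][J|S]+\sum_{S<T}\det(b_{S,T})\,[I|S][J|T].\]
The coefficients are integers because $r$ is odd. By the Cauchy--Binet formula, $\delta_{I,I}$ is the half-discriminant of the form $q(\sum_{i\in I}t_iv_i)$. It vanishes exactly when this form has rank less than $r$.

\begin{proposition}\label{prop:divisor}
Let $r$ be odd. Then $Y=X_{r,r-1}$ is $F$-pure, and its ideal is generated by the $(r+1)$-minors and the $\delta_{I,J}$. If $f\geq r+2$ or $r=e$, then $Y$ is Cohen--Macaulay.
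\end{proposition}

\begin{proof}
Let $D$ be the coordinate ring of the matrices of rank at most $r$. It is a normal Cohen--Macaulay domain, and $Y$ is a prime divisor in $\Spec D$, with ideal $\mf p$ say. Put $S_1=\{1,\dots,r\}$ and $S_2=\{2,\dots,r+1\}$. The minors $[I|S_i]$ generate a prime ideal $\mf q_i\subset D$ of height one, defining a divisor $Y_i$. We have $\mf q_1^{(2)}=\mf q_1^2$ by \cite[Corollary 9.18]{bv}. By \cite{brw}, $\mf q_1^j$ is a maximal Cohen--Macaulay module for $j\leq f-r$. If $r=e$, then $\mf q_1$ is principal.

The rational functions
\[u_i=\frac{\delta_{I,J}}{[I|S_1][J|S_i]}\qquad(i=1,2)\]
on $\Spec D$ depend only on $W$, and not on $I,J$. The locus of rank exactly $r$ is smooth over the Grassmannian, and its complement has codimension $e+f-2r+1\geq2$. On this locus the half-discriminant vanishes to order one along $Y$. Indeed, take a point of type $(r,r-1)$ at which $v_1,\dots,v_r$ is a basis of $W$ and $v_r\in W^\perp$. Choose $z$ orthogonal to $v_1,\dots,v_{r-1}$ with $\beta(v_r,z)=1$. If we replace $v_r$ by $v_r+tz$, the half-discriminant becomes a non-zero multiple of $t+q(z)t^2$.

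Thus $\operatorname{div}(u_i)=Y-Y_1-Y_i$. With $\mf a=\mf q_1\cap\mf q_2$, this gives
\[\mf p=u_1\mf q_1^2=u_2\,\mf a.\]
The first equality shows that the $\delta_{I,J}$ generate $\mf p$. It also shows that $\mf p$ is maximal Cohen--Macaulay if $f\geq r+2$ or $r=e$, and then $D/\mf p$ is Cohen--Macaulay.

For $F$-purity, consider Knutson's splitting of $\kk[X]$, defined by the product of the minors along the diagonals of the matrix. It is homogeneous for the $\mathbb Z^f$-grading by columns. By \cite[Theorem 2.1]{seccia}, it is compatible with the ideal of minors of any given size in any set of adjacent columns. So it induces a splitting $\theta$ of $D$ compatible with $\mf a$. Extend $\theta$ to the fraction field, and put $\theta'(x)=\theta(u_2x)$.

For $x\in D$ and $a\in\mf a$, we have $a\,\theta'(x)=\theta(a\cdot au_2x)\in\mf a$. Since $D$ is normal, it follows that $\theta'(D)\subset D$. Next, $\theta'(u_2a)=u_2\theta(a)$, so $\theta'$ is compatible with $\mf p$. Finally, $\theta'(1)\in D$ has total degree zero, so it is a constant. It therefore equals $\theta$ applied to the component of $u_2$ of $\mathbb Z^f$-degree zero. Only the pair $\{S,T\}=\{S_1,S_2\}$ contributes to this component, which is $\det(b_{S_1,S_2})=1\in\kk$. So $\theta'(1)=1$, and $\theta'$ induces a splitting of $D/\mf p$.
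\end{proof}

\begin{remark}
The equations familiar from other characteristics do not suffice here. For $r=1$, the bilinear form $\delta_{\{1\},\{2\}}(v_1,v_2)$ restricts to $q$ on the diagonal, so it is not alternating. Hence it is not in the ideal generated by the $2$-minors, the $q(v_i)$ and the $\beta(v_i,v_j)$.
\end{remark}

The negative statements in Theorem \ref{thm:two} come from two local models. Let $\mc Q_n$ be the affine space of quadratic forms in $t_0,\dots,t_n$ in which $t_0^2$ has coefficient $1$. Its forms of rank at most two are the products $(t_0+\sum x_it_i)(t_0+\sum y_it_i)$. They form a closed subvariety with coordinate ring
\[R_n=\kk[A_i,B_i,C_{ij}]\subset\kk[x,y],\qquad A_i=x_i+y_i,\quad B_i=x_iy_i,\quad C_{ij}=x_iy_j+x_jy_i.\]
Let $R'_n$ be the image of $R_n$ under $y_n\mapsto0$. It is the coordinate ring of the set of such products in which $t_n^2$ has coefficient $0$. Both rings are graded, with vertex the form $t_0^2$, and the ambient polynomial rings are finite over them.

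\begin{lemma}\label{lem:models}
The following statements hold at the vertex.
\begin{enumerate}
\item $R_2$ is a hypersurface that is not strongly $F$-regular, and $R'_2$ is not normal.
\item For $n\geq3$, the rings $R_n$ and $R'_n$ are not normal, not Cohen--Macaulay, and not $F$-pure.
\end{enumerate}
\end{lemma}

\begin{proof}
The loci where these properties fail are closed cones, so it is enough to prove failure for the graded rings. We use the relations
\[x_i^2=A_ix_i+B_i,\qquad A_ix_j=C_{ij}+A_jx_i.\]

(1) The ring $R_2$ has dimension four, and is defined by the irreducible polynomial
\[\Delta=C_{12}^2+A_1A_2C_{12}+B_1A_2^2+B_2A_1^2.\]
In the polynomial ring on the five generators, $J=(A_1,A_2,C_{12})$ satisfies $\Delta J\subset J^{[2]}$. By induction, $\Delta^{2^a-1}J\subset J^{[2^a]}$ for all $a$. Glassbrenner's criterion \cite{glass}, applied to $A_1$, shows that $R_2$ is not strongly $F$-regular. The element $y_1$ is integral over $R'_2=\kk[x_1+y_1,\,x_1y_1,\,x_2,\,x_2y_1]$. It lies in the fraction field, but not in the ring.

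(2) Let $T$ be the $R_n$-linear map that adds to a polynomial its image under $x\leftrightarrow y$. Let $P$ be the $R_n$-span of $1$, the $x_i$, and the $x_ix_j$ with $i\neq j$. Since $T(x_i)=A_i$ and $T(x_ix_j)=A_iA_j+C_{ij}$, we have $T(P)\subset R_n$. For $u=x_1x_2x_n$, the relations give
\[A_1u=C_{12}x_1x_n+A_2(A_1x_1+B_1)x_n\in P.\]
In the same way $A_2u\in P$, and $u^2\in A_1A_2A_nu+P=P$. So $\xi=T(u)$ satisfies
\[A_1\xi,\quad A_2\xi,\quad \xi^2\ \in R_n.\]
The same then holds for its image under $y_n\mapsto 0$, with $R_n'$ in place of $R_n$.

Now set $y_n=0$, and $y_i=x_i$ for $i<n$. Both rings map onto $\kk[x_i^2,\,x_n,\,x_ix_n: i<n]$, while $\xi$ maps to $x_1x_2x_n$, which is not in this algebra. So in both cases $\xi$ lies in the fraction field but not in the ring. Hence the ring is not normal. It is not $F$-pure, because a splitting would send $\xi^2$ to $\xi$. If it were Cohen--Macaulay, then $A_1,A_2$ would be a regular sequence, as they generate an ideal of height two. The relation $A_2(A_1\xi)=A_1(A_2\xi)$ would then put $\xi$ in the ring.
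\end{proof}

\begin{lemma}\label{lem:chart}
Let $s>0$ be even, $s<r$, and $n=k+1$.
\begin{enumerate}
\item If $2r-s<f$, then an open subset of $X_{r,s}$ has a smooth morphism to $\Spec R_n$ whose image contains the vertex.
\item If $2r-s=f$ and $e=r$, the same holds with $R'_n$ in place of $R_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For vectors $w_0,\dots,w_n$ with $q(w_0)\neq0$, put
\[\pi(w_0,\dots,w_n)=t_0^2+t_0\sum_{i\geq1}\beta(w_0,w_i)t_i+q(w_0)\,q\Big(\sum_{i\geq1}t_iw_i\Big)\in\mc Q_n.\]
This is obtained from $q(\sum_{i\geq0}t_iw_i)$ by rescaling the form and the variable $t_0$, so the two forms have the same rank. Suppose that $w_1,\dots,w_n$ is a basis of an isotropic space orthogonal to $w_0$. Then the differential of $\pi$ is
\[(\dot w_i)\longmapsto t_0\sum_{i\geq1}\big(\beta(\dot w_0,w_i)+\beta(w_0,\dot w_i)\big)t_i+q(w_0)\sum_{i,j\geq1}\beta(w_i,\dot w_j)t_it_j.\]
An isotropic space meets the radical of $\beta$ trivially, so the linear forms $\beta(w_i,-)$ with $i\geq1$ are independent. Hence this differential is onto.

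(1) By Lemma \ref{lem:local}(2), we may assume $e=r$. On the open set of $X$ where $v_1,\dots,v_{s-2}$ have invertible Gram matrix, let $w_0,\dots,w_n$ be the projections of the remaining vectors to their orthogonal complement. Where $q(w_0)\neq 0$, we have $X_{r,s}=\pi^{-1}(\Spec R_n)$ as sets. The complement has dimension $f-s+2\geq2n+1$, so it contains a tuple as above. At the corresponding point, $\pi$ is smooth and takes the value $t_0^2$. The claim follows, since a smooth preimage of a reduced scheme is reduced.

(2) Here $f$ is even, so Lemma \ref{lem:local}(1) reduces us to $s=2$, $f=2n$ and $e=n+1$. Name the vectors $w_0,\dots,w_n$. Write $F=N\oplus N'$, with $N,N'$ isotropic and with dual bases $\kappa_0,\dots,\kappa_k$ and $\kappa'_0,\dots,\kappa'_k$. Near the point
\[(\kappa_0+\kappa_0',\,\kappa_1,\dots,\kappa_k,\,0),\]
we have $F=\langle w_0,\dots,w_k\rangle\oplus N'$. Replacing $w_n$ by its component in $N'$ does not change the span. So, after removing a factor $\mathbb A^n$, we may assume $w_n\in N'$.

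Then $\pi$ maps to the hyperplane of $\mc Q_n$ where $t_n^2$ has coefficient $0$, and it sends our point to $t_0^2$. As a map to this hyperplane, it is smooth at our point. Indeed, varying $w_0,\dots,w_k$ gives all terms not involving $t_n$, by the computation above. Varying $w_n\in N'$ gives the terms $t_0t_n,\dots,t_kt_n$. We conclude as in (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Part (1) follows from Proposition \ref{prop:oddrank} for odd $s$, and from Lemma \ref{lem:schubert} for $s=0$. If $s=r$ is even, then $Y$ is a generic determinantal variety, which is strongly $F$-regular by \cite{hh3}.

Now let $s$ be even with $0<s<r$, so that $Y=X_{r,s}$. If $k=1$, Proposition \ref{prop:divisor} gives $F$-purity, and the Cohen--Macaulay property in the stated cases.

Suppose first that $2r-s<f$. For $k\geq2$, the claims follow from Lemmas \ref{lem:chart}(1) and \ref{lem:models}(2). For $k=1$ we have $f\geq r+2$. The complement of the open orbit is $X_{r,r-2}\cup X_{r-1,r-1}$. By \eqref{eq:codim}, these sets have codimensions $2$ and $e+f-2r\geq2$ in $Y$. So $Y$ is normal by Serre's criterion. By Lemmas \ref{lem:chart}(1) and \ref{lem:models}(1), it has a Gorenstein point that is not strongly $F$-regular. Such a point is not $F$-rational \cite[Corollary 4.7]{hh2}.

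Suppose next that $2r-s=f$. If $e=r$, then Lemmas \ref{lem:chart}(2) and \ref{lem:models} show that $Y$ is not normal, and that for $k\geq2$ it is neither Cohen--Macaulay nor $F$-pure. Normality and $F$-purity pass to algebra retracts, so by Lemma \ref{lem:local}(2) their failure persists for $e>r$. In particular, $Y$ is never $F$-rational. Finally, for $e>r$ the complement $X_{r-1,s}$ of the open orbit has codimension $e-r+1\geq2$. Since $Y$ is not normal, Serre's criterion shows that it is not Cohen--Macaulay.
\end{proof}

\end{document}
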